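\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\p{\partial}
\def\e{\epsilon}
\def\ol{\overline}
\def\BK{\mathrm{BK}}
\def\cP{\mathcal{P}}
\def\pr{\operatorname{pr}}

\begin{document}
\title{Uniformization of noncompact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a uniformization theorem for complete noncompact Hermitian manifolds, with no assumption on the torsion or the volume growth and no upper curvature bound. Suppose that the distance function $r$ agrees, up to a factor $r^{o(1)}$, with a weighted norm of finitely many holomorphic functions. If the Chern bisectional curvature is positive, then the manifold is biholomorphic to $\C^n$. In the absence of compact subvarieties, the same holds for nonnegative curvature, and even for curvature bounded below by $-2\sqrt{-1}\p\bar\p u$, where $u\sim c\log r$ and $c<1$. The constant $1$ is sharp. The proof moves holomorphic discs and splits off affine lines of minimal degree one at a time.
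\end{abstract}

\maketitle

\section{introduction}\label{s-intro}

Let $(M^n,g)$ be a connected complete noncompact Hermitian manifold of complex dimension $n$. Fix $o\in M$ and put $r=1+d(o,\cdot)$. Let $R$ be the curvature of the Chern connection. We write $\BK(g)\ge0$ if
$$
R(v,\bar v,w,\bar w)\ge 0
$$
for all $(1,0)$ vectors $v,w$, and $\BK(g)>0$ if the inequality is strict for $v,w\ne0$. Here $v$ occupies the form indices; see Appendix \ref{s-app}.

Yau \cite{Yau} conjectured that $M$ is biholomorphic to $\C^n$ if $g$ is K\"ahler and $\BK(g)>0$. After work of Mok \cite{Mok}, Chau-Tam \cite{ChauTam} and many others, the following was obtained by Liu \cite{Liu3}. Lee-Tam \cite{LeeTam} gave a second proof, based on their existence theory for the Chern-Ricci flow.

\begin{thm}\label{t-known}
A complete noncompact K\"ahler manifold with $\BK\ge0$ and maximal volume growth is biholomorphic to $\C^n$.
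\end{thm}

More recently, Datar-Pingali-Seshadri \cite{DPS} treated K\"ahler surfaces with positive sectional curvature, and a proof of the full conjecture was given in the preprint \cite{OpenAI}. None of these results is used below.

For compact manifolds the K\"ahler condition is not essential: by Mori \cite{Mori}, a compact Hermitian manifold with $\BK>0$ is a projective space. For compact Hermitian manifolds with $\BK\ge0$, see Ustinovskiy \cite{Ust1,Ust2} and Li \cite{Li}. We do not know of a uniformization theorem for noncompact Hermitian manifolds with general torsion. The K\"ahler methods meet two obstacles. The Chern-Ricci flow does not preserve $\BK\ge0$, by Yang \cite{Yang}. Moreover, Theorem \ref{t-known} is false for Hermitian metrics: $\C^2\times\C^*$ carries a complete Chern flat metric with Euclidean volume growth (Example \ref{x-volume}). We therefore express growth in terms of functions instead of volume.

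\begin{defn}\label{d-measure}
Given holomorphic functions $\phi_1,\dots,\phi_N$ on $M$ and weights $a_1,\dots,a_N>0$, put
$$
\varrho=\max\{1,|\phi_1|^{1/a_1},\dots,|\phi_N|^{1/a_N}\}.
$$
We say that these functions \emph{measure distance} if for every $\e>0$ there is $C_\e>0$ with
$$
C_\e^{-1}r^{1-\e}\le\varrho\le C_\e r^{1+\e}.
$$
\end{defn}

This condition involves only the distance function. It does not prescribe the metric tensor at infinity. For example, it holds when $M$ is an affine variety and $r$ is comparable to the radius of a weighted cone to which $M$ is asymptotic. The cone may be arbitrarily singular. Our main result is the following.

\begin{thm}\label{t-main}
Let $(M^n,g)$ be a complete noncompact Hermitian manifold with no compact analytic subset of positive dimension. Assume that
\begin{enumerate}
\item[(i)] finitely many holomorphic functions measure distance on $M$;
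\item[(ii)] there is a smooth real function $u$ such that $u/\log r\to c$ at infinity, where $c<1$, and
$$
R(v,\bar v,w,\bar w)\ge-2u_{v\bar v}|w|^2\quad\text{for all }v,w.
$$
\end{enumerate}
Then there is a biholomorphism $(z_1,\dots,z_n):M\to\C^n$. The functions $z_j$ can be chosen to measure distance, with suitable weights.
\end{thm}

The choice $u=0$ is the case $\BK(g)\ge0$. For $0<c<1$ the theorem allows a definite amount of negative curvature, and in this range it appears to be new even for K\"ahler metrics. It fails for $c=1$ in every dimension (Example \ref{x-sharp}). The metrics covered may have unbounded torsion, and volume growth faster than Euclidean (Example \ref{x-heis}).

Under strict positivity, compact subvarieties are excluded automatically. This gives the Hermitian form of Yau's conjecture under condition (i).

\begin{cor}\label{c-positive}
Let $(M^n,g)$ be a complete noncompact Hermitian manifold with $\BK(g)>0$. If finitely many holomorphic functions measure distance on $M$, then $M$ is biholomorphic to $\C^n$.
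\end{cor}

The theorem also applies to ends modelled on the metric $|dz|^2/(1+|z|^2)$, where holomorphic functions grow exponentially.

\begin{cor}\label{c-cigar}
Let $(M^n,g)$ be a complete noncompact Hermitian manifold with no compact analytic subset of positive dimension. Suppose there are holomorphic functions and weights for which $(\log\varrho)/r$ has a finite positive limit at infinity. Suppose also that $R(v,\bar v,w,\bar w)\ge2\psi_{v\bar v}|w|^2$ for a smooth function $\psi$ such that $\psi/r$ has a finite positive limit. Then $M$ is biholomorphic to $\C^n$.
\end{cor}

These results fall short of the full Hermitian analogue of Yau's conjecture, because we have not been able to remove (i) from Corollary \ref{c-positive}. When $g$ is K\"ahler, the conclusion of that corollary holds without (i) by \cite{OpenAI}.

The proof uses no flow and no Gromov-Hausdorff limit. Nonnegative curvature allows us to move the center of a holomorphic disc along any path, while moving its boundary by little more than the length of the path. We apply this to a polynomial curve $\C\to M$ of least weighted degree. The curves with the same leading term turn out to yield a finite unramified cover of $M$. Translation of the parameter acts on this cover and splits off a factor $\C$. A growth estimate shows that condition (i) survives the splitting, so the step can be repeated.

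Several ingredients come from earlier work. Lemma \ref{l-compact} is an affine version of the bend-and-break argument of Mori \cite{Mori}. For affine lines on open varieties see Keel-McKernan \cite{KM}, and for an analytic construction of rational curves see Du-Guo-Xie \cite{DGX}. The comparison with a flat metric in Lemma \ref{l-section} is classical; see \cite{WM,CS}. The bound on vanishing orders in Lemma \ref{l-gradient} is due to Ni \cite{Ni} and Liu \cite{Liu1} in the K\"ahler case. Constructing an affine structure from functions of polynomial growth goes back to Mok \cite{Mok}; see also \cite{Liu2}. The splitting in Section \ref{s-proof} is the usual slice construction for actions of the additive group \cite{Fr}.

In Section \ref{s-discs} we deform holomorphic discs, and in Section \ref{s-functions} we show that $M$ is an affine variety. Section \ref{s-estimates} contains the estimates for polynomial curves. The results above are proved in Section \ref{s-proof}, and examples are given in Section \ref{s-examples}. The appendix records the curvature formulas that we need.

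\section{a deformation lemma for holomorphic discs}\label{s-discs}

In this section $(M,g)$ is complete, $\BK(g)\ge0$, and $M$ is Stein. Embed $M$ as a closed submanifold of some $\C^q$. By \cite{DG} there is a holomorphic retraction $P$ of a neighborhood of $M$ onto $M$. For $x\in M$, the differential $dP_x$ is a projection of $\C^q$ onto $T_xM$. Hence $v\mapsto P(x+v)$ is a local biholomorphism from $T_xM$ to $M$. For $x$ in a compact set and small $v\in T_xM$,
\begin{equation}\label{e-retract}
\big|\,d(x,P(x+v))-|v|\,\big|\le C|v|^2.
\end{equation}
Norms of tangent vectors are taken with respect to $g$ unless we say otherwise.

Let $D_T=\{t\in\C:|t|<T\}$ and $D=D_1$. A \emph{disc} is a continuous map $f:\ol D\to M$ which is holomorphic in $D$. A \emph{section along $f$} is a continuous map $\sigma:\ol D\to\C^q$, holomorphic in $D$, with $\sigma(\zeta)\in T_{f(\zeta)}M$. Discs and sections are given the uniform topology.

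We use the Wiener-Masani factorization in the following form \cite{WM,Don}. A holomorphic vector bundle near $\ol D$, with a smooth Hermitian metric, has a frame which is continuous on $\ol D$, holomorphic in $D$, and unitary along $\p D$.

\begin{lma}\label{l-section}
Let $f_\lambda$ be a continuous family of discs, with $\lambda$ in a compact metric space, and let $\eta>0$. For $v\in T_{f_\lambda(0)}M$ there is a section $\sigma_{\lambda,v}$ along $f_\lambda$, depending continuously on $(\lambda,v)$, such that
$$
\sigma_{\lambda,v}(0)=v,\qquad |\sigma_{\lambda,v}|\le(1+\eta)|v|\ \text{ on }\p D.
$$
\end{lma}

\begin{proof}
First let $f$ be holomorphic near $\ol D$, and let $0\ne v\in T_{f(0)}M$. Choose a Wiener-Masani frame $e_j$ of $f^*TM$, with dual frame $e^j$. Write $v=\sum v^je_j(0)$ and put $\xi=\sum\ol{v^j}e^j$. By Lemma \ref{l-bochner}, $|\xi|^2$ is subharmonic. It equals $A:=\sum|v^j|^2$ on $\p D$, so
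$$
A=\xi(0)(v)\le|\xi(0)||v|\le A^{1/2}|v|.
$$
Thus $\tau=\sum v^je_j$ satisfies $\tau(0)=v$ and $|\tau|\le|v|$ on $\p D$.

Now fix $\lambda_0$ and a unit vector $v_0\in T_{f_{\lambda_0}(0)}M$. Apply the preceding paragraph to $f_{\lambda_0}(s\zeta)$, where $s<1$. The resulting sections $\tau$ have Euclidean norm bounded independently of $s$. If $s$ is close to $1$ and $(\lambda,v)$ is close to $(\lambda_0,v_0)$, then
$$
\zeta\mapsto dP_{f_\lambda(\zeta)}\big(\tau(\zeta)+v-v_0\big)
$$
is a section along $f_\lambda$. Its value at $0$ is $v$, and its norm on $\p D$ is less than $1+\eta$. Both conditions are convex. A partition of unity therefore gives $\sigma_{\lambda,v}$ for all unit vectors $v$. Extend by positive homogeneity in $v$.
\end{proof}

\begin{lma}\label{l-move}
Let $f$ be a disc. Let $\gamma:[0,1]^2\to M$ be smooth, with $\gamma(0,\lambda)=f(0)$, and suppose that each path $\gamma(\cdot,\lambda)$ has length at most $L$. Then there is a continuous family of discs $f_{s,\lambda}$ with
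$$
f_{0,\lambda}=f,\qquad f_{s,\lambda}(0)=\gamma(s,\lambda),\qquad d(f_{s,\lambda},f)\le L+1\ \text{ on }\p D.
$$
\end{lma}

\begin{proof}
Let $K$ be the closed $(L+1)$-neighborhood of $f(\p D)$. It is compact because $g$ is complete. By the maximum principle in $\C^q$, all discs with boundary in $K$ lie in one compact subset of $M$. For the same reason, a section along such a disc with norm at most $\beta$ on $\p D$ has Euclidean norm at most $C\beta$ on $\ol D$. Below, $C$ denotes constants which are independent of the integers $m$ and $k$.

Put $\eta=1/(2L+2)$ and $s_k=k/m$, with $m$ large. Suppose that the family has been constructed for $s\le s_k$, with boundaries in $K$. For $s\in[s_k,s_{k+1}]$, let $v(s,\lambda)$ be the small tangent vector at $\gamma(s_k,\lambda)$ such that
$$
P\big(\gamma(s_k,\lambda)+v(s,\lambda)\big)=\gamma(s,\lambda).
$$
It is continuous, vanishes for $s=s_k$, and has norm at most $C/m$. Apply Lemma \ref{l-section} to the family $f_{s_k,\lambda}$, and define
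$$
f_{s,\lambda}=P\big(f_{s_k,\lambda}+\sigma_{\lambda,v(s,\lambda)}\big).
$$
This is well defined on $\ol D$ once $m$ is large, independently of $k$. Its center is $\gamma(s,\lambda)$. By \eqref{e-retract}, the step moves each boundary point by at most
$$
(1+\eta)\,\mathrm{length}\big(\gamma(\cdot,\lambda)|_{[s_k,s_{k+1}]}\big)+Cm^{-2}.
$$
The total displacement is at most $(1+\eta)L+C/m\le L+1$. Hence the boundaries stay in $K$, and the construction continues up to $s=1$.
\end{proof}

\begin{lma}\label{l-large}
For $x\in M$ and $v\in T_xM$ there is a disc $f$ with $f(0)=x$, $f'(0)=v$ and $d(f,x)\le|v|+1$ on $\p D$.
\end{lma}

\begin{proof}
Start with the constant disc $f_0=x$. Put $f_{k+1}=P(f_k+\zeta\sigma_k)$, where $\sigma_k$ is the section along $f_k$ given by Lemma \ref{l-section}, with $\sigma_k(0)=v/m$ and $\eta=1/(2|v|+2)$. Then $f_{k+1}(0)=x$ and $f_{k+1}'(0)=f_k'(0)+v/m$. The estimates in the proof of Lemma \ref{l-move} show that $f=f_m$ has the required properties for large $m$.
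\end{proof}

\section{functions of polynomial growth}\label{s-functions}

We keep the assumptions of Section \ref{s-discs}. A holomorphic function $\phi$ has \emph{order at most} $a\ge0$ if $|\phi|\le C_\e r^{a+\e}$ for every $\e>0$. In Definition \ref{d-measure}, each $\phi_i$ has order at most $a_i$.

\begin{lma}\label{l-gradient}
Suppose that $\phi\not\equiv0$ has order at most $a$. Then
\begin{enumerate}
\item[(i)] $|d\phi|\le C_\e r^{a-1+\e}$ for every $\e>0$;
\item[(ii)] $\phi$ vanishes to order at most $a$ at each point.
\end{enumerate}
In particular, $a\ge1$ if $\phi$ is not constant.
\end{lma}

\begin{proof}
Let $v\in T_xM$ be a unit vector, and let $S\ge r(x)$. Lemma \ref{l-large} gives a disc $f$ with $f(0)=x$ and $f'(0)=Sv$ such that $|\phi\circ f|\le C_\e S^{a+\e}$. Cauchy's estimate with $S=r(x)$ proves (i).

Suppose that the first nonzero homogeneous term $Q$ of $\phi$ at $x$ has degree $k$. Choose $v$ with $Q(v)\ne0$. The coefficient of $\zeta^k$ in $\phi\circ f$ is $S^kQ(v)$. Letting $S\to\infty$ gives $k\le a$. For the last assertion, apply (ii) to $\phi-\phi(x)$.
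\end{proof}

\begin{lma}\label{l-affine}
Suppose that finitely many holomorphic functions measure distance on $M$. Then $M$ has the structure of a smooth affine variety, and some finite set of generators of its coordinate ring measures distance.
\end{lma}

\begin{proof}
Let $\Phi=(\phi_1,\dots,\phi_N)$ be the given functions. The map $\Phi$ is proper, and its fibers are finite because $M$ is Stein. Hence $Y=\Phi(M)$ is a closed irreducible analytic set of dimension $n$. By Lemma \ref{l-gradient}(ii), the polynomials in $\Phi$ of degree at most $k$ form a space of functions of dimension $O(k^n)$. The Zariski closure of $Y$ is therefore irreducible of dimension $n$, and so it equals $Y$. By Noether normalization, $n$ linear combinations of the $\phi_i$ give a finite map $\pi:M\to\C^n$ with $|\Phi|\le C(1+|\pi|)$. Each of $r$ and $1+|\pi|$ is bounded by a constant times a power of the other.

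Let $\mathcal R$ be the ring of holomorphic functions of polynomial growth. By Liouville's theorem, each element of $\mathcal R$ satisfies a monic equation of degree $\deg\pi$ over $\C[\pi]$. Thus $\mathcal R$ lies in the integral closure of $\C[\pi]$ in a finite field extension, and it is a finite $\C[\pi]$-module.

We claim that arbitrary $1$-jets along a fiber $\pi^{-1}(p)$ are realized by elements of $\mathcal R$. Realize the jets by a holomorphic function $\psi_0$ on $\pi^{-1}(B)$, where $B$ is a ball centered at $p$. Let $\chi$ be a cutoff function supported in $B$ and equal to $1$ near $p$. Put
$$
\alpha=\psi_0\,\bar\p(\chi\circ\pi),\qquad \varphi=(n+1)\log|\pi-p|^2+\log(1+|\pi|^2).
$$
The form $\alpha$ has compact support disjoint from $\pi^{-1}(p)$, and
$$
\sqrt{-1}\,\bar\alpha\wedge\alpha\le C\sqrt{-1}\,\p\bar\p\log(1+|\pi|^2).
$$
Regard functions as $(n,0)$ forms with values in $K_M^{-1}$. The curvature of this bundle is the Chern-Ricci form of $g$, which is nonnegative. Apply the $L^2$ existence theorem for semipositive line bundles on Stein manifolds \cite[Chapter VIII, Theorem 6.1]{Dem}, first replacing $|\pi-p|^2$ by $|\pi-p|^2+\e$ and then letting $\e\to0$. It gives $w$ with
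$$
\bar\p w=\alpha,\qquad\int_M|w|^2e^{-\varphi}dV_g<\infty.
$$
The function $w$ is holomorphic near $\pi^{-1}(p)$ and vanishes there to order at least $2$. So $\psi=(\chi\circ\pi)\psi_0-w$ is holomorphic and has the prescribed jets.

By Lemma \ref{l-gradient}(i), the pullback by $\pi$ of Lebesgue measure is at most $C(1+|\pi|)^CdV_g$. Hence the plurisubharmonic function
$$
S(y)=\sum_{x\in\pi^{-1}(y)}|\psi(x)|^2,
$$
where points are counted with multiplicity, is integrable on $\C^n$ against $(1+|y|)^{-C'}$ for some $C'$. The submean value inequality shows that $S$ has polynomial growth. Thus $\psi\in\mathcal R$, and the claim follows.

Complete the $\phi_i$ to a finite set of generators of $\mathcal R$. These generators embed $M$ as a closed $n$-dimensional submanifold of the irreducible $n$-dimensional variety $\operatorname{Spec}\mathcal R$. The two therefore coincide. If the added generators are given sufficiently large weights, then $\varrho$ changes by a bounded factor.
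\end{proof}

\section{a priori estimates for polynomial curves}\label{s-estimates}

The following notion is used for the induction.

\begin{defn}\label{d-split}
A complete Hermitian manifold $(M,g)$ with $\BK(g)\ge0$ is \emph{split of rank $j$} if $M=\C^j\times X$, where $X$ is an irreducible smooth affine variety, and the coordinates of $\C^j$ together with generators $\phi_1,\dots,\phi_N$ of $\C[X]$ measure distance for suitable weights.
\end{defn}

Throughout this section $M$ is split of rank $j<n$. Let $a_i$ be the weight of $\phi_i$. After discarding constant generators, we have $a_i\ge1$ by Lemma \ref{l-gradient}. Let $\pr:M\to X$ be the projection. Identify $X$ with $\{0\}\times X$, and put $\varrho=\max\{1,|\phi_i|^{1/a_i}\}$ on $X$. Then
\begin{equation}\label{e-reach}
r\le C_\e\varrho^{1+\e}\quad\text{on }X.
\end{equation}
We do not need a curvature condition on $X$ itself. Discs in $X$ will be deformed in $M$ and projected back.

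\begin{lma}\label{l-moveX}
Let $f:\ol D_T\to X$ be a disc with $\varrho\circ f\le\rho$. Let $\gamma$ be a family of paths in $M$ as in Lemma \ref{l-move}, with $1\le L\le\rho$. Then there is a continuous family of discs $F_{s,\lambda}:\ol D_T\to X$ such that $F_{0,\lambda}=f$, $F_{s,\lambda}(0)=\pr(\gamma(s,\lambda))$, and
$$
|\phi_i\circ F_{s,\lambda}-\phi_i\circ f|\le C_\e L\rho^{a_i-1+\e}\quad\text{on }\ol D_T
$$
for every $\e>0$. The constant $C_\e$ is independent of $f,T,\gamma,L$ and $\rho$.
\end{lma}

\begin{proof}
Rescale the parameter, apply Lemma \ref{l-move} in $M$, and compose with $\pr$. By \eqref{e-reach}, the $(L+1)$-neighborhood of $f(\p D_T)$ lies in $\{r\le C_\e\rho^{1+\e}\}$. Integrating Lemma \ref{l-gradient}(i) along minimizing geodesics gives the estimate on $\p D_T$, after renaming $\e$. The maximum principle extends it to $\ol D_T$.
\end{proof}

For a disc $F$ in $X$, write
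$$
\phi_i(F(t))=\sum_{k\ge0}c_{ik}(F)t^k.
$$
A \emph{polynomial curve} is a map $f:\C\to X$ such that each $\phi_i\circ f$ is a polynomial. Its weighted degree is $\max_i\deg(\phi_i\circ f)/a_i$, where constants have degree $0$.

\begin{lma}\label{l-exist}
There is a nonconstant polynomial curve in $X$.
\end{lma}

\begin{proof}
Fix $x\in X$ and a unit vector $v\in T_xX$. Apply Lemma \ref{l-large} to $Tv$, rescale and project. This gives discs $F_T:\ol D_T\to X$ with $F_T(0)=x$, $F_T'(0)=v$ and $|\phi_i\circ F_T|\le C_\e T^{a_i+\e}$ for large $T$. Take $\e$ so small that $a_i+\e<\lfloor a_i\rfloor+1$ for all $i$. By Cauchy's estimate, $\sum_{k>a_i}c_{ik}(F_T)t^k$ tends to $0$ locally uniformly on $\C$ as $T\to\infty$.

The numbers
$$
\lambda_T=\max\{|c_{ik}(F_T)|^{1/k}:1\le k\le a_i,\ 1\le i\le N\}
$$
are bounded away from $0$, since $d\phi_i(v)\ne0$ for some $i$. Hence $F_T(t/\lambda_T)$ converges along a sequence to a nonconstant polynomial curve.
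\end{proof}

Weighted degrees form a discrete set. Choose a nonconstant polynomial curve $f_0$ of least weighted degree $\delta>0$, and put $m_i=\delta a_i$. Let $\ell_i=c_{im_i}(f_0)$ if $m_i$ is an integer, and let $\ell_i=0$ otherwise. At least one $\ell_i$ is nonzero. Let $\cP$ be the set of polynomial curves $f$ in $X$ such that
\begin{equation}\label{e-P}
\phi_i(f(t))=\ell_it^{m_i}+\sum_{0\le k<m_i}c_{ik}(f)t^k,\qquad 1\le i\le N.
\end{equation}
The coefficient vector $c=(c_{ik})_{k<m_i}$ identifies $\cP$ with a nonempty closed algebraic subset of an affine space. We give $\cP$ its reduced structure, and define $e:\cP\to X$ by $e(f)=f(0)$. The additive group $\C$ acts algebraically on $\cP$ by $(\tau\cdot f)(t)=f(t+\tau)$.

\begin{lma}\label{l-compact}
Let $F_\nu:\ol D_{T_\nu}\to X$ be discs, with $T_\nu\to\infty$ and with $F_\nu(0)$ in a compact set. Suppose there are $f_\nu\in\cP$ such that
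$$
\sup_{\ol D_{T_\nu}}|\phi_i\circ F_\nu-\phi_i\circ f_\nu|=o(T_\nu^{m_i})\quad\text{for all }i.
$$
Then a subsequence of $F_\nu$ converges locally uniformly to an element of $\cP$. In particular, $e$ is a finite morphism.
\end{lma}

\begin{proof}
For $k\ge m_i$, Cauchy's estimate gives
$$
|c_{ik}(F_\nu)-c_{ik}(f_\nu)|\le o(1)T_\nu^{m_i-k},
$$
where $o(1)$ is independent of $k$. Therefore
\begin{equation}\label{e-tail}
\sum_{k\ge m_i}c_{ik}(F_\nu)t^k\to\ell_it^{m_i}
\end{equation}
locally uniformly. The coefficients $c_{i0}(F_\nu)$ are bounded by assumption. It remains to bound
$$
\lambda_\nu=\max\{|c_{ik}(F_\nu)|^{1/k}:1\le k<m_i,\ 1\le i\le N\},
$$
where an empty maximum is $0$.

Suppose that $\lambda_\nu\to\infty$ along a subsequence. By \eqref{e-tail}, a further subsequence of $F_\nu(t/\lambda_\nu)$ converges to a polynomial curve $f$ with $\deg(\phi_i\circ f)<m_i$ for every $i$. The choice of $\lambda_\nu$ makes $f$ nonconstant. This contradicts the minimality of $\delta$.

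Taking $F_\nu=f_\nu$ shows that $e$ is proper. A proper morphism of affine varieties is finite.
\end{proof}

The next estimate is what allows the argument to be repeated.

\begin{lma}\label{l-growth}
For every $\e>0$ there is $C_\e$ such that
$$
|c_{ik}(f)|\le C_\e\,\varrho(f(0))^{a_i-k/\delta+\e}
$$
for all $f\in\cP$ and $0\le k<m_i$.
\end{lma}

\begin{proof}
Put
$$
\mu(f)=\max\big\{1,\ |c_{ik}(f)|^{1/(a_i-k/\delta)}:0\le k<m_i,\ 1\le i\le N\big\}.
$$
If the lemma is false, there are $\theta\in(0,1)$ and $f_\nu\in\cP$ such that $\mu_\nu:=\mu(f_\nu)\to\infty$ and $\varrho(f_\nu(0))\le\mu_\nu^\theta$. Let $T_\nu=\mu_\nu^{1/\delta}$. By \eqref{e-P}, we have $\varrho\circ f_\nu\le C\mu_\nu$ on $\ol D_{T_\nu}$.

Fix $\theta'\in(\theta,1)$. By \eqref{e-reach}, for large $\nu$ the point $f_\nu(0)$ can be joined to $o$ by a path in $M$ of length at most $\mu_\nu^{\theta'}$. Apply Lemma \ref{l-moveX} to this path, with $\e<1-\theta'$. We obtain discs $F_\nu:\ol D_{T_\nu}\to X$ with $F_\nu(0)=\pr(o)$ and
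$$
|\phi_i\circ F_\nu-\phi_i\circ f_\nu|\le C\mu_\nu^{a_i-1+\theta'+\e}=o(T_\nu^{m_i}).
$$
By Lemma \ref{l-compact}, the coefficients $c_{ik}(F_\nu)$ with $k<m_i$ are bounded along a subsequence. Along this subsequence, Cauchy's estimate gives
$$
|c_{ik}(f_\nu)|\le C+o(T_\nu^{m_i-k})=o\big(\mu_\nu^{a_i-k/\delta}\big)
$$
for all $i$ and all $k<m_i$. This contradicts the definition of $\mu_\nu$.
\end{proof}

We have no infinitesimal deformation theory showing that $\cP$ is smooth. Instead, we use the parameter $\lambda$ in Lemma \ref{l-moveX} to exclude ramification.

\begin{lma}\label{l-cover}
The map $e$ is surjective. If $X'$ is the normalization of an irreducible component of $\cP$ which dominates $X$, then $X'\to X$ is a finite unramified covering.
\end{lma}

\begin{proof}
Fix $f\in\cP$ and a smooth map $\gamma:[0,1]^2\to X$ with $\gamma(0,\lambda)=f(0)$. For $T\ge1$ we have $\varrho\circ f\le CT^\delta$ on $\ol D_T$. For large $T$, Lemma \ref{l-moveX} therefore gives continuous families $F^T_{s,\lambda}$ with $F^T_{0,\lambda}=f|_{\ol D_T}$, with centers $\gamma(s,\lambda)$, and with
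$$
|\phi_i\circ F^T_{s,\lambda}-\phi_i\circ f|\le CT^{m_i-\delta/2}.
$$
By Lemma \ref{l-compact}, whenever $T_\nu\to\infty$ and $(s_\nu,\lambda_\nu)\to(s,\lambda)$,
\begin{equation}\label{e-close}
c(F^{T_\nu}_{s_\nu,\lambda_\nu})\ \text{ subconverges to a point of }e^{-1}(\gamma(s,\lambda)).
\end{equation}
Since $X$ is connected, $e$ is surjective.

Choose a dense Zariski open set $U\subset X$ over which $e$ is an unramified covering. Let $\beta$ be a smooth loop in $U$, based at $y$, which is contractible in $X$. Let $f\in e^{-1}(y)$. We claim that the lift of $\beta$ starting at $f$ is closed.

Choose $\gamma$ with $\gamma(\cdot,1)=\beta$, and with $\gamma=y$ on the other three sides of the square. As $(s,\lambda)$ runs around the boundary of the square, $c(F^T_{s,\lambda})$ describes a continuous closed path through $c(f)$. The centers of these discs lie in the compact set $\beta([0,1])\subset U$. Over this set the fibers of $e$ vary continuously, and distinct points of a fiber are a definite distance apart. By \eqref{e-close}, the distance from $c(F^T_{s,\lambda})$ to $e^{-1}(\gamma(s,\lambda))$ tends to $0$ uniformly on the boundary of the square. For large $T$, the nearest point in the fiber is thus unique and depends continuously on $(s,\lambda)$. It equals $f$ along the three constant sides. Along the fourth side it gives a closed lift of $\beta$, which proves the claim.

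It follows that the monodromy of each connected component of $e^{-1}(U)$ factors through the surjection $\pi_1(U)\to\pi_1(X)$. Each such component therefore extends to a finite unramified covering of $X$. This covering and the corresponding normalization $X'$ are both normal and finite over $X$, and they agree over $U$. Hence they agree over $X$.
\end{proof}

\section{uniformization}\label{s-proof}

\begin{prop}\label{p-split}
If $(M^n,g)$ is split of rank $j<n$, then a connected finite unramified cover of $M$, with the pulled back metric, is split of rank $j+1$.
\end{prop}

\begin{proof}
Use the notation of Section \ref{s-estimates}, and choose $X'$ as in Lemma \ref{l-cover}. It is an irreducible smooth affine variety. The connected group $\C$ preserves each irreducible component of $\cP$, so its action lifts to $X'$. We regard $e$ and the $c_{ik}$ as defined on $X'$.

Choose $i_0$ with $\ell_{i_0}\ne0$. Then $m=m_{i_0}$ is a positive integer. Put
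$$
z=\frac{c_{i_0,m-1}}{m\ell_{i_0}}.
$$
By \eqref{e-P}, $z(\tau\cdot f)=z(f)+\tau$. Hence, with $Y=\{z=0\}\subset X'$, the map
$$
\C\times Y\to X',\qquad(\tau,y)\mapsto\tau\cdot y
$$
is an isomorphism. In particular, $Y$ is an irreducible smooth affine variety.

Let $\psi_i$ be the restriction of $\phi_i\circ e$ to $Y$, extended to $X'$ by the projection onto $Y$. Give $\psi_i$ the weight $a_i$ and $z$ the weight $1/\delta$, and put
$$
\varrho'=\max\{1,|z|^\delta,|\psi_i|^{1/a_i}\}.
$$
We claim that for every $\e>0$,
\begin{equation}\label{e-gauges}
\varrho'\le C_\e(\varrho\circ e)^{1+\e},\qquad\varrho\circ e\le C_\e(\varrho')^{1+\e}.
\end{equation}
Since $a_{i_0}-(m-1)/\delta=1/\delta$, Lemma \ref{l-growth} gives $|z|\le C_\e(\varrho\circ e)^{1/\delta+\e}$. The first inequality now follows from the same lemma and the identity
$$
\psi_i=\ell_i(-z)^{m_i}+\sum_{k<m_i}c_{ik}(-z)^k.
$$
For the second, write $f=\tau\cdot y$ with $y\in Y$. Then $|\tau|\le\varrho'(f)^{1/\delta}$ and $\varrho(e(y))\le\varrho'(f)$. Apply Lemma \ref{l-growth} to $y$ in the identity
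$$
\phi_i(e(f))=\ell_i\tau^{m_i}+\sum_{k<m_i}c_{ik}(y)\tau^k.
$$
This proves \eqref{e-gauges}.

Because $Y\to X$ is finite, every regular function on $Y$ is integral over $\C[\psi_1,\dots,\psi_N]$. It is thus bounded by a constant times a power of $1+\sum|\psi_i|$. Complete the $\psi_i$ to generators of $\C[Y]$, and give the added functions large weights. This changes $\varrho'$ by a bounded factor.

Finally, put $M'=\C^j\times X'=\C^{j+1}\times Y$. The pulled back metric is complete and has $\BK\ge0$. Since the cover is finite, the distance function of $M'$ differs from the pullback of $r$ by a bounded amount. By \eqref{e-gauges}, $M'$ is split of rank $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Put $\tilde g=e^{-2u}g$. By (ii) and \eqref{e-conformal}, $\BK(\tilde g)\ge0$. Let $\tilde r=1+d_{\tilde g}(o,\cdot)$. For $0<\e<1-c$ we have
$$
C_\e^{-1}r^{1-c-\e}\le\tilde r\le C_\e r^{1-c+\e}.
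$$
The upper bound follows by integrating along a minimizing $g$-geodesic. The lower bound holds because a path from $o$ to $x$ crosses all the level sets of $r$ between $1$ and $r(x)$. Hence $\tilde g$ is complete. A set of functions measures distance for $g$ if and only if it does so for $\tilde g$, with the weights divided by $1-c$. We may therefore assume that $\BK(g)\ge0$.

The functions in (i) define a proper holomorphic map to $\C^N$. Its fibers are compact analytic sets, and so they are finite. Hence $M$ is Stein. By Lemma \ref{l-affine}, $M$ is an affine variety which is split of rank $0$.

Apply Proposition \ref{p-split} $n$ times. We obtain a finite unramified covering $\C^n\to M$, and the coordinates of $\C^n$ measure distance. Let $k$ be the degree of this covering. An affine variety has the homotopy type of a finite complex, so
$$
1=\chi(\C^n)=k\,\chi(M).
$$
Thus $k=1$, and the theorem follows.
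\end{proof}

\begin{proof}[Proof of Corollary \ref{c-positive}]
It suffices to exclude an irreducible compact analytic subset $Z$ of positive dimension. One of the given functions is nonconstant on $M$. Subtracting its value on $Z$, we obtain $\phi\not\equiv0$ which vanishes on $Z$. Let $k\ge1$ be the least vanishing order of $\phi$ at a point of $Z$. The terms of degree $k$ in the Taylor expansions of $\phi$ define a holomorphic section $s\not\equiv0$ of $\mathrm{Sym}^kT^*M$ along $Z$.

By Lemma \ref{l-bochner}, $|s|^2$ is plurisubharmonic on $Z$, so it is a positive constant. The same lemma shows that it is strictly plurisubharmonic at the regular points of $Z$. This is a contradiction. Now apply Theorem \ref{t-main} with $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-cigar}]
Let $(\log\varrho)/r\to\kappa$ and $\psi/r\to\kappa'$. By \eqref{e-conformal}, the metric $\tilde g=e^{2\psi}g$ has $\BK\ge0$. Arguing as in the proof of Theorem \ref{t-main}, we find that it is complete and that $(\log\tilde r)/r\to\kappa'$. The given functions therefore measure distance for $\tilde g$, with weights $a_i\kappa/\kappa'$. Apply Theorem \ref{t-main} to $\tilde g$ with $u=0$.
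\end{proof}

\section{examples}\label{s-examples}

A Hermitian metric which has a holomorphic unitary frame is Chern flat. This applies to left invariant metrics on complex Lie groups, and such metrics are complete.

\begin{ex}[The constant is sharp]\label{x-sharp}
On $M=(\C^*)^n$, let
$$
g_0=\sum|dz_j/z_j|^2,\qquad h=\Big(\sum\big(|z_j|^2+|z_j|^{-2}\big)\Big)^{1/2},\qquad g=h^2g_0.
$$
Since $|dh|_g$ is bounded, $h\le Cr$. Integrating along the real one-parameter subgroups in $(\mathbb R_+)^n$ gives $r\le Ch$. Hence $g$ is complete, and the functions $z_j^{\pm1}$ measure distance with weights $1$. For $u=\log h$, the metric $e^{-2u}g=g_0$ is flat. So all the assumptions of Theorem \ref{t-main} hold, except that $c=1$. For $n=1$ the metric $g$ is K\"ahler.

The same construction gives a simply connected example on $\mathrm{SL}_2(\C)$. Take $g_0$ left invariant and $h$ the Hilbert-Schmidt norm, and use the polar decomposition to bound $r$.
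\end{ex}

\begin{ex}[Unbounded torsion]\label{x-heis}
The complex Heisenberg group is $\C^3$ with the left invariant metric
$$
g_0=|dx|^2+|dy|^2+|dz-x\,dy|^2.
$$
Its torsion has constant nonzero length. Its distance function $r_0$ is comparable to $1+|x|+|y|+|z|^{1/2}$, and its volume form is a constant multiple of Lebesgue measure. Thus $x,y,z$ measure distance with weights $1,1,2$, while large balls of radius $\rho$ have volume comparable to $\rho^8$.

The function
$$
\psi=\tfrac14\log\big(1+|x|^2+|y|^2+|x|^4+|y|^4+|z|^2\big)
$$
is strictly plurisubharmonic. It satisfies $\psi=\log r_0+O(1)$ and $|d\psi|_{g_0}\to0$. The metric $e^{-\psi}g_0$ is complete and has $\BK>0$, and $x,y,z$ measure its distance with weights $2,2,4$. The length of its torsion tends to infinity.
\end{ex}

\begin{ex}[Volume growth is not enough]\label{x-volume}
The translation $z\mapsto z+1$ is an isometry of the metric $g_0$ in Example \ref{x-heis}. The quotient is a complete Chern flat metric on $\C^2\times\C^*$. A large ball of radius $\rho$ is comparable to the region
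$$
|x|,|y|\le\rho,\qquad|\operatorname{Im}z|\le\rho^2,\qquad\operatorname{Re}z\in\mathbb R/\mathbb Z.
$$
Its volume is therefore comparable to $\rho^6=\rho^{2n}$. So Theorem \ref{t-known} fails for Hermitian metrics, and condition (i) in Theorem \ref{t-main} cannot be replaced by Euclidean volume growth.
\end{ex}

The product $\C\times\mathbb P^1$ shows that compact subvarieties must be excluded in Theorem \ref{t-main}.

\appendix
\section{curvature formulas}\label{s-app}

In holomorphic coordinates, the Chern curvature of $g$ is
$$
R_{i\bar jk\bar l}=-\p_i\p_{\bar j}g_{k\bar l}+g^{p\bar q}\,\p_ig_{k\bar q}\,\p_{\bar j}g_{p\bar l},
$$
and $R(v,\bar v,w,\bar w)=R_{i\bar jk\bar l}v^i\bar v^jw^k\bar w^l$. The Chern-Ricci form has components $g^{k\bar l}R_{i\bar jk\bar l}$. It is the curvature of $K_M^{-1}$, and it is nonnegative when $\BK(g)\ge0$.

For $\tilde g=e^{-2u}g$, direct differentiation gives
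\begin{equation}\label{e-conformal}
\tilde R(v,\bar v,w,\bar w)=e^{-2u}\big(R(v,\bar v,w,\bar w)+2u_{v\bar v}|w|_g^2\big),
\end{equation}
where $u_{v\bar v}=u_{i\bar j}v^i\bar v^j$. Compare the appendix of \cite{LeeTam}.

\begin{lma}\label{l-bochner}
Let $f(t)$ be a holomorphic curve in $M$, and let $s$ be a holomorphic section of $f^*\mathrm{Sym}^kT^*M$, where $k\ge1$. If $\BK(g)\ge0$, then $|s|^2$ is subharmonic. If $\BK(g)>0$, then $|s|^2$ is strictly subharmonic wherever $s\ne0$ and $f'\ne0$.
\end{lma}

\begin{proof}
Let $R^E$ be the curvature of $E=\mathrm{Sym}^kT^*M$. Then
$$
\p_t\p_{\bar t}|s|^2=|\nabla_ts|^2-R^E(f',\ol{f'},s,\bar s).
$$
The eigenvalues of $R^E(f',\ol{f'})$ are the negatives of sums of $k$ eigenvalues of $R(f',\ol{f'})$. Both assertions follow.
\end{proof}

\end{document}
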